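\documentclass[11pt]{article}
\usepackage[a4paper,margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\mI}{\mathcal{I}}
\newcommand{\mIp}{{\mathcal{I}'}}
\newcommand{\mIs}{{\mathcal{I}^\sharp}}
\newcommand{\mJ}{\mathcal{J}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mU}{\mathcal{U}}
\newcommand{\LP}{\mathcal{L}_\Phi}
\newcommand{\LPz}{\mathcal{L}^0_\Phi}
\newcommand{\LPn}{\mathcal{L}_{(\Phi,\dot\neg)}}
\newcommand{\LPd}{\mathcal{L}^0_{(\Phi,\triangle)}}
\newcommand{\PhiF}{\Phi_{\mathrm{full}}}
\newcommand{\Self}{\mathtt{Self}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\pr}{\mathrm{pr}}
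\newcommand{\Dm}{\Diamond^n_R}
\newcommand{\fto}{\Rightarrow}
\newcommand{\feq}{\Leftrightarrow}
\newcommand{\tuple}[1]{\langle #1\rangle}

\begin{document}
\sloppy

\title{The Hennessy-Milner Property for Fuzzy Description Logics\\ beyond Witnessed and Modally Saturated Interpretations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a fuzzy description logic (DL), two objects are indiscernible to the degree to which they agree on all concepts. The Hennessy-Milner property identifies this degree with the greatest bisimulation. For expressive fuzzy DLs under the G\"odel semantics, it is known for interpretations that are both witnessed and modally saturated. These assumptions cannot be met in general, even after passing to an equivalent interpretation. We replace them with one strictly weaker condition, called closedness. The logics are the fuzzy extensions of $\mathcal{ALC}_{reg}$ with any choice of inverse roles, nominals, number restrictions, local reflexivity and the universal role. For fuzzy bisimulations without the universal role, and for crisp bisimulations with any features, we prove that every interpretation has a closed extension preserving the values of all concepts. Hence, indiscernibility between two arbitrary interpretations is given by the greatest bisimulation between their extensions, and the closed interpretations form a maximal Hennessy-Milner class. We show that both conclusions fail in the remaining case. We also prove the positive results for the basic modal language over every complete residuated lattice, and answer an open question on the expressive power of fuzzy TBoxes and ABoxes.
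\end{abstract}

\section{Introduction}

Description logics (DLs) describe objects through their attributes and their relations to other objects. In fuzzy DLs, attributes and relations hold to a degree. Concept learning and minimization of data depend on knowing how far two objects can be told apart by concepts. Bisimulations give a structural answer, provided that the Hennessy-Milner property holds.

Nguyen, Ha, Nguyen, Nguyen and Tran~\cite{FSS} introduced bisimulations for the fuzzy DLs $\LP$ and $\LPn$ under the G\"odel semantics. The logic $\LP$ is $\mathcal{ALC}_{reg}$ with truth constants and a set $\Phi$ of additional features, and $\LPn$ also has involutive negation. Their main theorems establish the Hennessy-Milner property for witnessed and modally saturated interpretations, using certain sublanguages $\LPz$ and $\LPd$. The purpose of this paper is to determine how far these assumptions can be weakened.

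\subsection{Research Problems and Our Results}

Let $\mF$ be one of these four languages. For elements $x$ and $x'$ of interpretations $\mI$ and $\mIp$, put
\begin{equation}\label{eq:E}
E_\mF(x,x') = \inf\{C^\mI(x) \feq C^\mIp(x') \mid C \in \mF\}.
\end{equation}
Fuzzy bisimulations are used for $\LPz$ and $\LP$, and crisp ones for $\LPd$ and $\LPn$.

\subsubsection{The Hennessy-Milner Property under a Weaker Assumption}

Modal saturatedness is a compactness condition on all sets of concepts. Our notion of a \emph{closed} interpretation concerns only the theories of objects that exist in some interpretation. For every $\Phi$, we prove that $E_\mF$ is the greatest bisimulation between any two closed interpretations (Theorem~\ref{thm:HM}). This contains Theorems~3.15 and~4.11 of~\cite{FSS}. It also covers objects that are equivalent to no object of a witnessed interpretation and to no object of a modally saturated one (Example~\ref{ex:closed}).

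\subsubsection{Arbitrary Interpretations and Optimality}

Our main results hold for crisp bisimulations with any $\Phi$, and for fuzzy bisimulations with any $\Phi$ not containing the universal role $U$.
\begin{itemize}
\item \emph{Closed extensions:} Every interpretation has a closed extension in which the old objects keep their values for all concepts of $\mF$ (Theorem~\ref{thm:ext}).
\item \emph{Arbitrary interpretations:} For any $\mI$ and $\mIp$, the degree~\eqref{eq:E} is the value at $\tuple{x,x'}$ of the greatest bisimulation between these extensions (Corollary~\ref{cor:all}).
\item \emph{Optimality:} If any further interpretation is added to the class of closed ones, the Hennessy-Milner property is lost (Theorem~\ref{thm:max}).
\end{itemize}
The restriction on $U$ cannot be removed (Theorem~\ref{thm:U}).

\subsubsection{Other Semantics and Expressive Power}

For the basic modal language, we prove the same results over every complete residuated lattice, without linearity or continuity assumptions (Theorem~\ref{thm:lattice}). We also show that the Baaz projection operator increases the expressive power of fuzzy TBoxes and ABoxes for every $\Phi$ (Theorem~\ref{thm:sep}). This was left open in~\cite[Section~5]{FSS}.

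\subsection{Related Work}

Fan~\cite{Fan} proved the Hennessy-Milner property for image-finite models of G\"odel modal logics. Stankovi\'c et al.~\cite{SCI} treated multimodal logics over linear Heyting algebras under similar finiteness conditions. The work closest to ours is~\cite{FSS}. We take from it the logics, the bisimulations and the technique of building distinguishing concepts from truth constants.

Later work has generalized the truth values. Nguyen~\cite{Res} proved the property for witnessed and modally saturated Kripke models over residuated lattices with a continuous product. Nguyen and Nguyen~\cite{Crisp} studied crisp bisimulations for fuzzy DLs over abstract algebras of truth values. The recent paper~\cite{Min} still refers to witnessed and modally saturated models for the infinite case. In other directions, Marti and Metcalfe~\cite{MM} studied chain-valued logics with crisp accessibility relations, and Wild et al.~\cite{WSPK} proved a van Benthem theorem for a fuzzy modal logic with a behavioural distance.

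Our theorems follow a pattern from classical modal logic. There, modal equivalence is bisimilarity between ultrafilter extensions~\cite[Section~2.5]{BRV}, and the modally saturated models form a maximal Hennessy-Milner class; see~\cite{Gol95,Hol,WD}. Our derivation of maximality from the existence of extensions is the classical one. Building models from satisfied theories is an idea from coalgebra~\cite{MV,Gol06}, and ultralimits of truth values come from continuous model theory~\cite{CMT}. The weights in Section~\ref{sec:lattice} resemble those of many-valued canonical models~\cite{BEGR}.

\subsection{Motivations}

Classically, saturation is a harmless assumption because every model has a saturated extension. Under the G\"odel semantics this is false. Suppose that an object has successors on which $A$ takes the values $\frac12,\frac13,\ldots$. The language can say that $A$ is positive and that $A$ is at most $\frac1n$. Saturation therefore asks for a positive real number below every $\frac1n$. So, there are objects about which the theorems of~\cite{FSS} say nothing, even up to equivalence.

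Taking limits of truth values in an ultrapower does not solve the problem by itself. The G\"odel implication is discontinuous, and ultrapowers do not respect reflexive-transitive closure. Our construction assigns to each point of the ultrapower the degree to which it resembles an object that really exists, and bounds all edges at that point by this degree. Each concept is then evaluated correctly at each point up to its degree. The old objects have degree~1.

\subsection{The Structure of the Paper}

Section~\ref{sec:prel} fixes the logics. Section~\ref{sec:bis} treats invariance and the Hennessy-Milner property. Section~\ref{sec:ext} constructs closed extensions and proves optimality. Sections~\ref{sec:lattice} and~\ref{sec:sep} concern residuated lattices and expressive power, and Section~\ref{sec:conc} concludes. Two inductive proofs are in the Appendix. Numbered references to~\cite{FSS} are to its revised version.

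\section{Preliminaries}\label{sec:prel}

This section collects the operators and logics that we use.

\subsection{The G\"odel Fuzzy Operators}

On $[0,1]$, we write $\wedge$ for minimum and $\vee$ for maximum. The value $s \fto t$ is 1 if $s \le t$, and $t$ otherwise. The value $s \feq t$ is 1 if $s=t$, and $s \wedge t$ otherwise. We have $d \wedge s \le t$ iff $d \le (s \fto t)$, and
\begin{equation}\label{eq:cong}
d \le (s \feq t) \quad\text{iff}\quad d \wedge s = d \wedge t.
\end{equation}
For a fixed $d$, the relation~\eqref{eq:cong} between $s$ and $t$ is a congruence for $\wedge$, $\vee$ and $\fto$. For $d \in \{0,1\}$, it is a congruence for every operation. Its transitivity gives $(s \feq t) \wedge (t \feq u) \le (s \feq u)$.

\subsection{Fuzzy Description Logics under the G\"odel Semantics}

Fix sets of concept names $A$, role names $r$ and individual names $a$. Let $\Phi$ be a subset of $\PhiF = \{I,O,U,\Self\} \cup \{Q_n,N_n \mid n \ge 1\}$. The \emph{basic roles} are the role names and, if $I \in \Phi$, their inverses $r^-$. The \emph{atoms} are the concept names, $\{a\}$ if $O \in \Phi$, $\exists r.\Self$ if $\Self \in \Phi$, and ${\ge}n\,R$ if $N_n \in \Phi$ and $R$ is basic.

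Roles of $\LP$ are built from basic roles, tests $C?$ and (if $U \in \Phi$) the role $U$ by using $\circ$, $\sqcup$ and ${}^*$. Concepts are built from atoms and constants $p \in [0,1]$ by using $\sqcap$, $\sqcup$, $\to$, $\exists R.C$, $\forall R.C$ and, if $Q_n \in \Phi$ and $R$ is basic, ${\ge}n\,R.C$.

An \emph{interpretation} $\mI$ consists of a non-empty domain $\Delta^\mI$, elements $a^\mI$, and functions $A^\mI : \Delta^\mI \to [0,1]$ and $r^\mI : \Delta^\mI \times \Delta^\mI \to [0,1]$. Constants denote themselves. The constructors $\sqcap$, $\sqcup$ and $\to$ are evaluated pointwise by $\wedge$, $\vee$ and $\fto$. The atom $\{a\}$ is 1 at $a^\mI$ and 0 elsewhere. The value $(C?)^\mI(x,y)$ is $C^\mI(x)$ if $x=y$, and 0 otherwise. Furthermore, $U^\mI(x,y)=1$, $(r^-)^\mI(x,y)=r^\mI(y,x)$, $(\exists r.\Self)^\mI(x)=r^\mI(x,x)$, and
\begin{align*}
(R \circ S)^\mI(x,y) &= \textstyle\sup_z\, (R^\mI(x,z) \wedge S^\mI(z,y)),\\
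(R^*)^\mI(x,y) &= \textstyle\sup\{\min_{i<k} R^\mI(x_i,x_{i+1}) \mid k \ge 0,\ x_0=x,\ x_k=y\},\\
(\exists R.C)^\mI(x) &= \textstyle\sup_y\, (R^\mI(x,y) \wedge C^\mI(y)),\\
(\forall R.C)^\mI(x) &= \textstyle\inf_y\, (R^\mI(x,y) \fto C^\mI(y)),\\
({\ge}n\,R.C)^\mI(x) &= \textstyle\sup\{\min_i (R^\mI(x,y_i) \wedge C^\mI(y_i)) \mid y_1,\ldots,y_n \text{ distinct}\}.
\end{align*}
Here, $\min\emptyset=1$ and $\sup\emptyset=0$. The atom ${\ge}n\,R$ is evaluated as ${\ge}n\,R.1$.

The other constructors of~\cite{FSS} are definable: $\neg C$ is $C \to 0$, the restrictions ${<}n\,R.C$ and ${<}n\,R$ are $\neg({\ge}n\,R.C)$ and $\neg({\ge}n\,R)$, and inverses of complex roles can be pushed down to role names. Besides $\LP$, we use three languages from~\cite{FSS}.
\begin{itemize}
\item $\LPz$ is generated from atoms and constants by $\sqcap$, $\to$, ${\ge}n\,R.C$ (if $Q_n \in \Phi$) and $\exists R.C$, where $R$ is basic or (if $U \in \Phi$) equal to $U$. Unless $\Phi$ contains some $Q_n$, one side of each implication must be a constant.
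\item $\LPn$ adds to $\LP$ the constructor $\dot\neg$, where $(\dot\neg C)^\mI(x) = 1-C^\mI(x)$. The \emph{Baaz projection} $\triangle C = \neg\dot\neg C$ is 1 where $C$ is 1, and 0 elsewhere.
\item $\LPd$ has the constructors of $\LPz$ and a primitive $\triangle$. One side of each implication must always be a constant.
\end{itemize}
From now on, $\mF$ is the set of concepts of one of these four languages. We speak of the \emph{fuzzy case} when $\mF$ is $\LPz$ or $\LP$, and of the \emph{crisp case} otherwise. An interpretation is \emph{witnessed} w.r.t.\ $\mF$ if all suprema and infima of non-empty sets that occur in evaluating $\mF$ are attained.

A \emph{modality} is a pair $\tuple{n,R}$ such that either $n=1$ and $R$ is a role of $\LPz$, or $n \ge 2$, $Q_n \in \Phi$ and $R$ is basic. We write $\Dm C$ for $\exists R.C$ if $n=1$, and for ${\ge}n\,R.C$ otherwise. The concept ${\ge}1\,R.C$ is equivalent to $\exists R.C$ and needs no separate treatment.

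\section{Fuzzy and Crisp Bisimulations}\label{sec:bis}

In this section, we prove invariance for arbitrary interpretations and the Hennessy-Milner property for closed ones. A function $Z : \Delta^\mI \times \Delta^\mIp \to [0,1]$ \emph{preserves} a concept $C$ if $Z(x,x') \le (C^\mI(x) \feq C^\mIp(x'))$ for all $x$ and $x'$.

\begin{definition}\label{def:bis}
The function $Z$ satisfies the \emph{forth condition} if the following holds for every modality $\tuple{n,R}$ and every $p \in (0,1]$. Whenever $Z(x,x') \ge p$ and $y_1,\ldots,y_n$ are distinct elements with $R^\mI(x,y_j) \ge p$ for all $j$, there are distinct $y'_1,\ldots,y'_n$ such that
\[ R^\mIp(x',y'_i) \ge p \quad\text{and}\quad \max_j Z(y_j,y'_i) \ge p \qquad\text{for all } i. \]
We call $Z$ a \emph{fuzzy $\Phi$-bisimulation} if it preserves all atoms and both $Z$ and its converse satisfy the forth condition. It is \emph{crisp} if its values lie in $\{0,1\}$. An \emph{$\mF$-bisimulation} is a fuzzy $\Phi$-bisimulation in the fuzzy case, and a crisp one in the crisp case.
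\end{definition}

\begin{remark}\label{rem:def}
Taking the largest admissible $p$ gives the conditions of~\cite[Definition~3.1]{FSS} for basic roles, $U$ and $Q_n$. The only difference concerns $N_n$. For this feature, \cite{FSS} requires elements $y'_i$ as above, in both directions, without the inequality involving $Z(y_j,y'_i)$. That requirement implies preservation of ${\ge}n\,R$, and is equivalent to it when the suprema defining ${\ge}n\,R$ are attained. Thus, every bisimulation of~\cite{FSS} is one in our sense, and the two notions coincide on witnessed interpretations. They coincide on all interpretations if $\Phi$ contains $Q_n$ whenever it contains $N_n$.
\end{remark}

\subsection{Invariance Results}

\newcommand{\TextForth}{Suppose that $Z : \Delta^\mI \times \Delta^\mIp \to [0,1]$ satisfies the forth condition and preserves a concept $D$ and all concepts tested in a role $R$. Suppose that $n=1$ or $\tuple{n,R}$ is a modality. Then, for all $x$ and $x'$,
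\[ Z(x,x') \wedge (\Dm D)^\mI(x) \le (\Dm D)^\mIp(x'), \qquad Z(x,x') \wedge (\forall R.D)^\mIp(x') \le (\forall R.D)^\mI(x). \]}

\begin{lemma}\label{lem:forth}
\TextForth
\end{lemma}

The proof is in the Appendix. The next theorem was proved in~\cite[Lemmas~3.7 and~4.3]{FSS} for witnessed interpretations.

\begin{theorem}\label{thm:inv}
Every $\mF$-bisimulation between arbitrary interpretations preserves all concepts of $\mF$.
\end{theorem}

\begin{proof}
Use induction on concepts. Atoms and constants are immediate. The connectives are handled by the congruence property of~\eqref{eq:cong}; those involving $\dot\neg$ or $\triangle$ occur only when $Z$ is crisp. For $\Dm D$ and $\forall R.D$, apply Lemma~\ref{lem:forth} to $Z$ and to its converse.
\end{proof}

\subsection{The Hennessy-Milner Property}

A \emph{profile} is a function $\tau : \mF \to [0,1]$ of the form $\tau(C) = \lim_\mU C^\mJ(y_k)$, where $(y_k)_{k \in K}$ is a family of elements of an interpretation $\mJ$ and $\mU$ is an ultrafilter on $K$. Each $y \in \Delta^\mJ$ has the profile $\pr(y) : C \mapsto C^\mJ(y)$. Profiles of this special form are called \emph{realized}. They form a subset of $[0,1]^\mF$. Profiles commute with conjunction and disjunction, but in general not with implication. Put
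\[ e(\sigma,\tau) = \inf\{\sigma(C) \feq \tau(C) \mid C \in \mF\}. \]
Then, $E_\mF(x,x') = e(\pr(x),\pr(x'))$. The function $e$ is symmetric, and $e(\sigma,\tau) \wedge e(\tau,\tau') \le e(\sigma,\tau')$.

An \emph{$n$-set} is a non-empty set $Y$ of at most $n$ elements of some interpretation $\mJ$. Its \emph{theory} is
\[ \Th(Y) = \{C \in \mF \mid C^\mJ(y)=1 \text{ for all } y \in Y\}. \]
This is an infinite set that contains $1$ and is closed under $\sqcap$.

\begin{lemma}\label{lem:sep}
Let $\sigma$ and $\tau$ be profiles and let $p \in (0,1]$.
\begin{enumerate}
\item If $e(\sigma,\tau)<p$, then $\sigma(D)=1$ and $\tau(D)<p$ for some $D \in \mF$. In the crisp case, $D$ can be chosen of the form $\triangle D'$ with $\tau(D)=0$, and so $e$ takes only the values $0$ and $1$.
\item Let $Y$ be an $n$-set, where $n=1$ or $Q_n \in \Phi$. Then, $\tau(C) \ge p$ for all $C \in \Th(Y)$ iff $e(\pr(y),\tau) \ge p$ for some $y \in Y$.
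\end{enumerate}
\end{lemma}

\begin{proof}
For the first assertion, choose $C$ such that $s=\sigma(C)$ and $t=\tau(C)$ differ and $s \wedge t<p$. Choose $c$ with $s \wedge t < c < p \wedge (s \vee t)$. Let $D$ be $C \to c$ if $s<t$, and $c \to C$ otherwise. Along the family defining $\sigma$, the value of $D$ is 1 almost everywhere (w.r.t.\ the ultrafilter). Along the family defining $\tau$, it is at most $c$ almost everywhere. Hence, $\sigma(D)=1$ and $\tau(D)<p$. In the crisp case, we also get $\sigma(\triangle D)=1$ and $\tau(\triangle D)=0$.

The ``if'' part of the second assertion follows from $(1 \feq t)=t$. For the converse, suppose that $e(\pr(y),\tau)<p$ for all $y \in Y$. Take $D_y$ from the first assertion for $\sigma=\pr(y)$. The disjunction of the $D_y$ has the value 1 on $Y$ and a value below $p$ under $\tau$. It remains to express it in $\mF$ when $|Y| \ge 2$. In the fuzzy case, $Q_n \in \Phi$ makes implication unrestricted, and $C \sqcup D$ is equivalent to $((C \to D) \to D) \sqcap ((D \to C) \to C)$. In the crisp case, the $D_y$ are two-valued and we can use $\neg(\neg C \sqcap \neg D)$.
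\end{proof}

Given a modality $\tuple{n,R}$, we say that $\Gamma \subseteq \mF$ is \emph{$p$-satisfied at $x \in \Delta^\mI$} if there are distinct $z_1,\ldots,z_n$ with $R^\mI(x,z_i) \wedge C^\mI(z_i) \ge p$ for all $i$ and all $C \in \Gamma$. In these terms, $\mI$ is \emph{modally saturated} w.r.t.\ $\LPz$ if, for all modalities, $x$ and $p>0$, an infinite set $\Gamma \subseteq \LPz$ is $p$-satisfied at $x$ whenever all its finite subsets are~\cite[Definition~3.12]{FSS}. The version for $\LPd$ concludes only that $R^\mI(x,z_i) \ge p$ and $C^\mI(z_i)>0$, and considers only $p=1$ when $R=U$~\cite[Definition~4.10]{FSS}.

\begin{definition}\label{def:closed}
An interpretation $\mI$ is \emph{$\mF$-closed} if the following holds for every modality $\tuple{n,R}$, $x \in \Delta^\mI$, $p \in (0,1]$ and $n$-set $Y$:
\[ \text{if } (\Dm C)^\mI(x) \ge p \text{ for all } C \in \Th(Y), \text{ then } \Th(Y) \text{ is $p$-satisfied at } x. \]
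\end{definition}

\begin{proposition}\label{prop:old}
Let $\mF$ be $\LPz$ or $\LPd$. Every interpretation that is witnessed and modally saturated w.r.t.\ $\mF$ is $\mF$-closed.
\end{proposition}

\begin{proof}
Assume the premise of Definition~\ref{def:closed}. Let $C$ be the conjunction of a finite set $\Lambda \subseteq \Th(Y)$. The supremum defining $(\Dm C)^\mI(x)$ is attained, so $\Lambda$ is $p$-satisfied at $x$. In the fuzzy case, saturation finishes the proof. In the crisp case with $R=U$, using $\triangle C$ shows that $\Lambda$ is even 1-satisfied. So, in the crisp case saturation gives distinct $z_i$ with $R^\mI(x,z_i) \ge p$ at which all members of $\Th(Y)$ are positive. As $\Th(Y)$ is closed under $\triangle$, all these values are 1.
\end{proof}

\begin{example}\label{ex:closed}
Let $\mF=\mathcal{L}^0_\emptyset$. Let $\mI$ have the elements $u$ and $v_k$ for $k \ge 2$, with $r^\mI(u,v_k)=1-\frac1k$, $A^\mI(v_k)=\frac1k$ and all other values 0.

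We first check that $\mI$ is closed. The premise of Definition~\ref{def:closed} can hold only for $x=u$ and $R=r$. Suppose it holds for $p$ and $Y=\{y\} \subseteq \Delta^\mJ$. Since $(\exists r.\neg A)^\mI(u)=0$, the number $c=p \wedge A^\mJ(y)$ is positive. The concept $c \to A$ belongs to $\Th(Y)$. On the $v_k$ with $\frac1k<c$, its values have a maximum below $p$. Hence, for each $C \in \Th(Y)$, the premise for $C \sqcap (c \to A)$ gives $r^\mI(u,v_k) \wedge C^\mI(v_k) \ge p$ for one of the finitely many $k$ with $\frac1k \ge c$. As $\Th(Y)$ is closed under $\sqcap$, one such $k$ works for all $C$.

Now let $x$ be an element of any interpretation $\mJ$ with $\pr(x)=\pr(u)$.
\begin{itemize}
\item $\mJ$ is not witnessed. Otherwise, $(\exists r.1)^\mJ(x)=1$ gives $y$ with $r^\mJ(x,y)=1$, and $(\exists r.\neg A)^\mJ(x)=0$ shows that $c=A^\mJ(y)$ is positive. Then, $\exists r.(c \to A)$ has the value 1 at $x$, but not at $u$.
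\item $\mJ$ is not modally saturated. Let $\Gamma=\{\neg\neg A\} \cup \{A \to \frac1k \mid k \ge 3\}$. If $C$ is a conjunction of members of $\Gamma$, then $\exists r.C$ has the value 1 at $u$, and hence at $x$. So, all finite subsets of $\Gamma$ are $\frac12$-satisfied at $x$. The set $\Gamma$ itself would need $y$ with $0<A^\mJ(y) \le \frac1k$ for all $k \ge 3$.
\end{itemize}
\end{example}

\begin{theorem}\label{thm:HM}
Let $\Phi$ be arbitrary. If $\mIp$ is $\mF$-closed, then $E_\mF : \Delta^\mI \times \Delta^\mIp \to [0,1]$ satisfies the forth condition for every $\mI$. If both $\mI$ and $\mIp$ are $\mF$-closed, then $E_\mF$ is the greatest $\mF$-bisimulation between them.
\end{theorem}

\begin{proof}
Let $E_\mF(x,x') \ge p>0$, let $y_1,\ldots,y_n$ be as in Definition~\ref{def:bis}, and put $Y=\{y_1,\ldots,y_n\}$. For $C \in \Th(Y)$, we have $(\Dm C)^\mI(x) \ge p$, and therefore $(\Dm C)^\mIp(x') \ge p$. By closedness, $\Th(Y)$ is $p$-satisfied at $x'$ by some distinct $y'_1,\ldots,y'_n$. Lemma~\ref{lem:sep}(2) gives $\max_j E_\mF(y_j,y'_i) \ge p$ for every $i$. This is the forth condition.

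If $\mI$ is closed too, the same argument applies to the converse. The function $E_\mF$ preserves atoms by definition, and it is crisp in the crisp case by Lemma~\ref{lem:sep}(1). By Theorem~\ref{thm:inv}, it is above every $\mF$-bisimulation.
\end{proof}

By Proposition~\ref{prop:old} and Remark~\ref{rem:def}, this theorem implies Theorems~3.15 and~4.11 of~\cite{FSS}.

\section{Closed Extensions and Optimality}\label{sec:ext}

In this section, we show that closedness, unlike the assumptions it replaces, can always be achieved. An \emph{$\mF$-extension} of $\mI$ is an interpretation $\mJ$ with $\Delta^\mI \subseteq \Delta^\mJ$ that restricts to $\mI$ on all names and satisfies $C^\mJ(x)=C^\mI(x)$ for all $C \in \mF$ and $x \in \Delta^\mI$. In Sections~\ref{ssec:constr} and~\ref{ssec:max}, we assume:
\begin{equation}\label{eq:H}
\text{$U \notin \Phi$, or we are in the crisp case.}
\end{equation}

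\subsection{Constructing Closed Extensions}\label{ssec:constr}

We use {\L}o\'s's theorem and the following result of Keisler and Kunen~\cite[Theorems~6.1.4 and~6.1.8]{CK}. For every infinite cardinal $\kappa$, there is an ultrafilter $\mU$ such that the ultrapower by $\mU$ of any first-order structure with at most $\kappa$ symbols is $\kappa^+$-saturated. Fix such a $\mU$ for $\kappa=|\mF|$.

Let $\mI$ be an interpretation and let $W$ be the ultrapower of the set $\Delta^\mI$. Identify each $x \in \Delta^\mI$ with the corresponding constant family. For $y,z \in W$ represented by $(y_k)$ and $(z_k)$, a concept $C \in \mF$ and a role $R$, put
\begin{gather*}
\tau_y(C)=\lim_\mU C^\mI(y_k), \qquad R^\mU(y,z)=\lim_\mU R^\mI(y_k,z_k),\\
\rho(y)=\sup\{e(\sigma,\tau_y) \mid \sigma \text{ is a realized profile}\}.
\end{gather*}
We have $\rho=1$ on $\Delta^\mI$. Transitivity of $e$ gives
\begin{equation}\label{eq:rho}
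\rho(y) \wedge e(\tau_y,\tau_z) \le \rho(z).
\end{equation}

\begin{definition}\label{def:ext}
The interpretation $\mIs$ has the domain $\Delta^\mIs=\{y \in W \mid \rho(y)>0\}$, and
\[ a^\mIs=a^\mI, \qquad A^\mIs(y)=\tau_y(A), \qquad r^\mIs(y,z)=r^\mU(y,z) \wedge \rho(y) \wedge \rho(z). \]
For each interpretation $\mJ$, define $Z_\mJ : \Delta^\mJ \times \Delta^\mIs \to [0,1]$ by $Z_\mJ(v,y)=e(\pr(v),\tau_y)$.
\end{definition}

Thus, $\rho(y)$ is the supremum of $Z_\mJ(v,y)$ over all $\mJ$ and $v$. In the crisp case, Lemma~\ref{lem:sep}(1) shows that each $Z_\mJ$ is crisp and that $\rho=1$ on $\Delta^\mIs$. Therefore, for every modality $\tuple{n,R}$ and all $y,z \in \Delta^\mIs$,
\begin{equation}\label{eq:edge}
R^\mIs(y,z)=R^\mU(y,z) \wedge \rho(y) \wedge \rho(z).
\end{equation}
Assumption~\eqref{eq:H} is needed only for this equation.

\begin{lemma}\label{lem:real}
Let $\tuple{n,R}$ be a modality, $Y \subseteq \Delta^\mJ$ an $n$-set, $x \in \Delta^\mIs$ and $0<p \le \rho(x)$. If $\tau_x(\Dm C) \ge p$ for all $C \in \Th(Y)$, then there are distinct $z_1,\ldots,z_n \in \Delta^\mIs$ such that
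\[ R^\mIs(x,z_i) \ge p \quad\text{and}\quad \max_{y \in Y} Z_\mJ(y,z_i) \ge p \qquad\text{for all } i. \]
Consequently, every $Z_\mJ$ satisfies the forth condition.
\end{lemma}

\begin{proof}
For $C \in \Th(Y)$ and $0 \le q<p$, let $S_{C,q}(u,w_1,\ldots,w_n)$ be the relation on $\Delta^\mI$ stating that the $w_i$ are distinct and $R^\mI(u,w_i) \wedge C^\mI(w_i)>q$ for all $i$. These relations make $\Delta^\mI$ a first-order structure with at most $\kappa$ symbols.

Consider the formulas $S_{C,q}(x,w_1,\ldots,w_n)$, with the parameter $x$, in the ultrapower of this structure. Since $\tau_x(\Dm C)>q$, we have $(\Dm C)^\mI(x_k)>q$ for almost all $k$. So, each formula is satisfiable by {\L}o\'s's theorem. Any finitely many of them follow from a single one, obtained by conjoining the concepts and taking the largest $q$. By saturation, some $z_1,\ldots,z_n \in W$ satisfy all of them.

These elements are distinct, $R^\mU(x,z_i) \ge p$, and $\tau_{z_i}(C) \ge p$ for all $C \in \Th(Y)$. By Lemma~\ref{lem:sep}(2), for each $i$ there is $y \in Y$ with $e(\pr(y),\tau_{z_i}) \ge p$. Hence, $\rho(z_i) \ge p$. It follows that $z_i \in \Delta^\mIs$ and, by~\eqref{eq:edge}, that $R^\mIs(x,z_i) \ge p$.

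For the last claim, let $Z_\mJ(v,x) \ge p>0$ and let $Y$ consist of $n$ distinct elements $y$ with $R^\mJ(v,y) \ge p$. Then, $\rho(x) \ge p$. For $C \in \Th(Y)$, we have $(\Dm C)^\mJ(v) \ge p$, and so $\tau_x(\Dm C) \ge p$. The first claim now applies.
\end{proof}

\newcommand{\TextTruth}{For every $C \in \mF$ and $y \in \Delta^\mIs$, we have $\rho(y) \wedge C^\mIs(y)=\rho(y) \wedge \tau_y(C)$. Equivalently, every $Z_\mJ$ preserves every $C \in \mF$.}

\begin{lemma}\label{lem:truth}
\TextTruth
\end{lemma}

The proof is in the Appendix. For each quantifier, one inequality comes from the ultrapower, and the other is transferred along the functions $Z_\mJ$. Unqualified number restrictions need a separate counting argument.

\begin{theorem}\label{thm:ext}
Under assumption~\eqref{eq:H}, $\mIs$ is an $\mF$-closed $\mF$-extension of $\mI$, for every interpretation $\mI$.
\end{theorem}

\begin{proof}
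For $x \in \Delta^\mI$, we have $\rho(x)=1$ and $\tau_x(C)=C^\mI(x)$. So, $\mIs$ is an $\mF$-extension by Definition~\ref{def:ext} and Lemma~\ref{lem:truth}.

To prove closedness, let $Y \subseteq \Delta^\mJ$ be an $n$-set and suppose that $(\Dm C)^\mIs(x) \ge p>0$ for all $C \in \Th(Y)$. Taking $C=1$ and using~\eqref{eq:edge}, we get $\rho(x) \ge p$. By Lemma~\ref{lem:truth}, $\tau_x(\Dm C) \ge p$ for all $C \in \Th(Y)$. Take $z_1,\ldots,z_n$ from Lemma~\ref{lem:real}. Since $Z_\mJ$ preserves each $C \in \Th(Y)$, we have $C^\mIs(z_i) \ge p$. Thus, $\Th(Y)$ is $p$-satisfied at $x$.
\end{proof}

Theorems~\ref{thm:HM} and~\ref{thm:ext} together give a Hennessy-Milner theorem that assumes nothing about the interpretations.

\begin{corollary}\label{cor:all}
Assume~\eqref{eq:H} and let $\mI_1$ and $\mI_2$ be arbitrary interpretations. The greatest $\mF$-bisimulation $Z$ between $\mI_1^\sharp$ and $\mI_2^\sharp$ exists and, for all $x \in \Delta^{\mI_1}$ and $x' \in \Delta^{\mI_2}$,
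\[ Z(x,x')=\inf\{C^{\mI_1}(x) \feq C^{\mI_2}(x') \mid C \in \mF\}. \]
\end{corollary}

\subsection{Maximality}\label{ssec:max}

A class of interpretations is a \emph{Hennessy-Milner class} for $\mF$ if $E_\mF$ is an $\mF$-bisimulation between any two of its members. By Theorem~\ref{thm:inv}, it is then the greatest one.

\begin{theorem}\label{thm:max}
Under assumption~\eqref{eq:H}, the following are equivalent for an interpretation $\mI$:
\begin{enumerate}
\item $\mI$ is $\mF$-closed;
\item for every $\mJ$, the function $E_\mF$ on $\Delta^\mJ \times \Delta^\mI$ satisfies the forth condition;
\item for every $\mF$-closed $\mJ$, the function $E_\mF$ is an $\mF$-bisimulation between $\mJ$ and $\mI$.
\end{enumerate}
In particular, the $\mF$-closed interpretations form a maximal Hennessy-Milner class for $\mF$.
\end{theorem}

\begin{proof}
By Theorem~\ref{thm:HM}, the first assertion implies the other two. By Theorem~\ref{thm:ext}, each of those implies the forth condition for $E_\mF$ on $\Delta^\mIs \times \Delta^\mI$. We derive closedness from this condition.

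Let $x \in \Delta^\mI$ and suppose that $(\Dm C)^\mI(x) \ge p>0$ for all $C \in \Th(Y)$. The same holds in $\mIs$, so $\Th(Y)$ is $p$-satisfied at $x$ in $\mIs$, say by $z_1,\ldots,z_n$. As $E_\mF(x,x)=1$, the forth condition gives distinct $w_1,\ldots,w_n \in \Delta^\mI$ with $R^\mI(x,w_i) \ge p$ and $\max_j E_\mF(z_j,w_i) \ge p$. By~\eqref{eq:cong}, $C^\mI(w_i) \ge p$ for all $C \in \Th(Y)$.
\end{proof}

\subsection{Fuzzy Bisimulations and the Universal Role}

Theorem~\ref{thm:HM} does not need assumption~\eqref{eq:H}. We now show that Corollary~\ref{cor:all} does, whatever construction of extensions is used, and that Theorem~\ref{thm:max} does too.

\begin{theorem}\label{thm:U}
Consider the fuzzy case with $U \in \Phi$ and infinitely many concept names.
\begin{enumerate}
\item There are realized profiles $\sigma$ and $\sigma'$ with $e(\sigma,\sigma') \ge \frac12$ such that $Z(y,y')=0$ for every fuzzy $\Phi$-bisimulation $Z$, between any interpretations, whenever $\pr(y)=\sigma$ and $\pr(y')=\sigma'$.
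\item The Hennessy-Milner class of $\mF$-closed interpretations is not maximal.
\end{enumerate}
\end{theorem}

\begin{proof}
Use concept names $A_m$ and $B_{m,k}$ for $m \ge 2$ and $k \ge 1$. For $j \ge 0$, put $a_{m,j}=\frac1m \cdot \frac{j+1}{j+2}$. This sequence increases strictly to $\frac1m$. Let the domain of $\mI$ consist of the pairs $\tuple{m,j}$ and an element $o$, which interprets all individual names. At $\tuple{m,j}$, let $A_m$ have the value $a_{m,j}$ and let $B_{m,1},\ldots,B_{m,j}$ have the value 1. All other values of concept names and role names are 0. Obtain $\mI_m$ by adding an element $\omega$ at which $A_m$ and all $B_{m,k}$ are 1, with all other new values 0.

Call an element of an interpretation an \emph{$m$-limit} if all $B_{m,k}$, $k \ge 1$, are positive at it. We establish three facts.
\begin{itemize}
\item[(a)] \emph{Between $\mI$ and $\mI_m$, we have $E_\mF(x,x) \ge \frac1m$ for all $x \in \Delta^\mI$.}

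Given $C \in \mF$, take any $j$ such that no $B_{m,k}$ with $k>j$ occurs in $C$, and delete those names from the signature. Let $Z$ be $a_{m,j}$ on all pairs $\tuple{x,x}$ and on $\tuple{\tuple{m,j},\omega}$, and 0 elsewhere. It preserves the atoms. It is a bisimulation because the role names are empty and every element on either side has a partner of degree $a_{m,j}$. By Theorem~\ref{thm:inv}, $a_{m,j} \le (C^\mI(x) \feq C^{\mI_m}(x))$. Let $j$ tend to infinity.

\item[(b)] \emph{If $x \in \Delta^\mI$, $y \in \Delta^\mJ$ and $E_\mF(x,y)>\frac1m$, then $\mJ$ has no $m$-limit.}

In $\mI$, the concepts $\exists U.(\neg\neg B_{m,k} \sqcap (A_m \to a_{m,k-1}))$ and $\exists U.(\frac1m \to A_m)$ have the values $a_{m,k-1}$ and $\frac1m$. By~\eqref{eq:cong}, they have the same values in $\mJ$. By the former concepts, an $m$-limit $z$ has $A_m^\mJ(z)>a_{m,k-1}$ for all $k$. Then, $A_m^\mJ(z) \ge \frac1m$ and the latter concept has the value 1, a contradiction.

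\item[(c)] \emph{If an element of $\mJ$ has the same profile as an element of $\mI_m$, then $\mJ$ has an $m$-limit.}

The value of $\exists U.A_m$ is 1, so $A_m^\mJ(z)>\frac1m$ for some $z$. The value of $\exists U.(\neg B_{m,k} \sqcap A_m)$ is $a_{m,k-1}<\frac1m$, so $B_{m,k}^\mJ(z)>0$ for every $k$.
\end{itemize}

For the first assertion, let $\sigma$ and $\sigma'$ be the profiles of $o$ in $\mI$ and $\mI_2$. By~(a), $e(\sigma,\sigma') \ge \frac12$. Suppose that $y \in \Delta^\mJ$ and $y' \in \Delta^{\mJ'}$ realize them and that $Z(y,y')>0$. By~(c), $\mJ'$ has a 2-limit $z'$. The forth condition for the converse of $Z$ and $\tuple{1,U}$ gives $z$ with $Z(z,z')>0$. Since $Z$ preserves atoms, $z$ is a 2-limit. This contradicts~(b).

For the second assertion, let $\mJ$ be closed and suppose that $E_\mF(x,y)>\frac1m$ for some $x \in \Delta^\mI$, $y \in \Delta^\mJ$ and $m \ge 2$. For $C \in \Th(\{\omega\})$, the value of $\exists U.C$ in $\mI_m$ is 1. By~(a) and transitivity, its value in $\mJ$ is at least $\frac1m$. Closedness gives an $m$-limit in $\mJ$, contradicting~(b). Thus, between $\mI$ and any closed interpretation, $E_\mF$ is the zero function, which is a bisimulation. In particular, $\mI$ is not closed. Between $\mI$ and itself, $E_\mF$ is also a bisimulation, since the role names are empty and each element can be matched with itself. Hence, $\mI$ can be added to the class.
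\end{proof}

\section{Semantics Based on Residuated Lattices}\label{sec:lattice}

In this section, truth values come from an arbitrary complete residuated lattice $L$. This is a complete lattice with a commutative monoid operation $\otimes$, whose unit is the top element 1, and an operation $\fto$ such that $s \otimes t \le u$ iff $s \le (t \fto u)$. It follows that $\otimes$ distributes over suprema. Put $(s \feq t)=(s \fto t) \wedge (t \fto s)$. The {\L}ukasiewicz and Product semantics are special cases.

Let $\mF=\mathcal{L}^0_\emptyset$, with constants from $L$ and with $(\exists r.C)^\mI(x)=\sup_y (r^\mI(x,y) \otimes C^\mI(y))$. This is the language $\mathit{fK}^0$ of~\cite{Res}. As there, a bisimulation is a function $Z$ that preserves concept names and, together with its converse, satisfies this forth condition: for all $r$, $x$, $x'$ and $y$, there is $y'$ with
\[ Z(x,x') \otimes r^\mI(x,y) \le r^\mIp(x',y') \otimes Z(y,y'). \]

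Define $E_\mF$, realized profiles and $e$ as before. Let $P$ be the set of realized profiles. For $\sigma,\tau \in P$, put $w_r(\sigma,\tau)=\inf\{\sigma(\exists r.C) \mid \tau(C)=1\}$. Call $\mI$ \emph{closed} if, for all $r$, $x \in \Delta^\mI$ and $\tau \in P$, there is $y \in \Delta^\mI$ such that
\begin{equation}\label{eq:Lclosed}
w_r(\pr(x),\tau) \le r^\mI(x,y) \otimes e(\tau,\pr(y)).
\end{equation}

The concepts $(C \to \tau(C)) \sqcap (\tau(C) \to C)$ show that $e(\tau,\pr(y))=\inf\{C^\mI(y) \mid \tau(C)=1\}$. Hence, \eqref{eq:Lclosed} is Definition~\ref{def:closed} under the G\"odel semantics. It also holds in the setting of~\cite{Res}, where $\otimes$ distributes over infima, the suprema defining $\exists r.C$ are attained, and $\mI$ is modally saturated (with $\otimes$ in place of $\wedge$). To see this, argue as in Proposition~\ref{prop:old} with $p=w_r(\pr(x),\tau)$; the case $p=0$ is trivial.

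\begin{theorem}\label{thm:lattice}
Over every complete residuated lattice:
\begin{enumerate}
\item $E_\mF$ is the greatest bisimulation between any two closed interpretations;
\item every interpretation has a closed $\mF$-extension;
\item the closed interpretations form a maximal Hennessy-Milner class.
\end{enumerate}
\end{theorem}

\begin{proof}
For any $\mJ$ and any $\sigma,\sigma',\tau \in P$, we have
\begin{align}
r^\mJ(x,y) &\le w_r(\pr(x),\pr(y)), \label{eq:w1}\\
e(\sigma,\sigma') \otimes w_r(\sigma,\tau) &\le w_r(\sigma',\tau), \label{eq:w2}\\
w_r(\sigma,\tau) \otimes \tau(C) &\le \sigma(\exists r.C). \label{eq:w3}
\end{align}
The first two follow directly from the definitions. For the third, put $c=\tau(C)$ and note that $\tau(c \to C)=1$ and $\sigma(\exists r.(c \to C)) \otimes c \le \sigma(\exists r.C)$.

Consider the first assertion. By~\eqref{eq:w1} and~\eqref{eq:w2}, $E_\mF(x,x') \otimes r^\mI(x,y) \le w_r(\pr(x'),\pr(y))$. So, closedness of $\mIp$ gives the forth condition, and by symmetry $E_\mF$ is a bisimulation. It is the greatest one because every bisimulation $Z$ satisfies $Z(x,x') \otimes C^\mI(x) \le C^\mIp(x')$ and the symmetric inequality. These are proved together by induction on $C$. The cases of $\sqcap$, $c \to D$ and $D \to c$ follow from monotonicity and residuation. For $\exists r.D$, take the supremum over $y$ in
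\[ Z(x,x') \otimes r^\mI(x,y) \otimes D^\mI(y) \le r^\mIp(x',y') \otimes Z(y,y') \otimes D^\mI(y) \le (\exists r.D)^\mIp(x'). \]

For the second assertion, let the domain of $\mIs$ be the disjoint union of $\Delta^\mI$ and $P$. Put $\tau_v=\pr(v)$ for $v \in \Delta^\mI$, and $\tau_v=v$ for $v \in P$. Keep $\mI$ on $\Delta^\mI$. For all $v$ and all $\tau \in P$, set $A^\mIs(v)=\tau_v(A)$ and $r^\mIs(v,\tau)=w_r(\tau_v,\tau)$. Edges from $P$ to $\Delta^\mI$ have the value 0.

We claim that $C^\mIs(v)=\tau_v(C)$, by induction on $C$. Only $C=\exists r.D$ needs an argument. The inequality $\le$ follows from~\eqref{eq:w3} for edges into $P$, and from the semantics of $\mI$ for old edges. For $v \in \Delta^\mI$, the old edges also give $\ge$. For $v \in P$, realized by $x \in \Delta^\mJ$, inequality~\eqref{eq:w1} gives $r^\mJ(x,y) \otimes D^\mJ(y) \le r^\mIs(v,\pr(y)) \otimes D^\mIs(\pr(y))$ for all $y$, and hence $\ge$. By the claim, $\mIs$ is an $\mF$-extension, and it satisfies~\eqref{eq:Lclosed} with $y=\tau$.

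Finally, suppose that $E_\mF$ is a bisimulation between $\mIs$ and $\mI$. The forth condition for the pair $\tuple{x,x}$ and the edge from $x$ to $\tau$ is exactly~\eqref{eq:Lclosed}. So, $\mI$ is closed, which proves the third assertion.
\end{proof}

\section{Separating the Expressive Powers of Fuzzy DLs}\label{sec:sep}

We return to the G\"odel semantics and assume that the signature has names $A$, $r$ and $a$. A fuzzy TBox is a finite set of axioms $(C \sqsubseteq D) \ge p$ or $(C \sqsubseteq D)>p$, which bound the value of $C \to D$ at every element. A fuzzy ABox is a finite set of equalities and inequalities between individual names and of strict or non-strict bounds on values $C(a)$ and $R(a,b)$.

We use the following special case of~\cite[Theorems~3.10 and~3.11]{FSS}. Suppose that two interpretations with finite domains admit a fuzzy $\PhiF$-bisimulation $Z$ with $Z(b^\mI,b^\mIp)=1$ for all individual names $b$. Then, they are models of the same TBoxes and ABoxes of $\mathcal{L}_{\PhiF}$. The next theorem removes the restrictions on $\Phi$ from~\cite[Theorem~5.5]{FSS}.

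\begin{theorem}\label{thm:sep}
No TBox of $\mathcal{L}_{\PhiF}$ has the same models as $\{(\exists r.A \sqsubseteq \exists r.\triangle A) \ge 1\}$. No ABox of $\mathcal{L}_{\PhiF}$ has the same models as $\{(\forall r.\exists r.\triangle A)(a) \ge 1\}$. Hence, for every $\Phi$, adding $\triangle$ or $\dot\neg$ makes $\LP$ strictly more expressive w.r.t.\ both TBoxes and ABoxes.
\end{theorem}

\begin{proof}
Let $\mI$ and $\mIp$ be complete binary trees of depth 2, with $r$-edges of value $\frac12$ from parents to children. All individual names denote the root, and $A$ is 0 at the inner nodes. On the two pairs of sibling leaves, $A$ has the values $(1,\frac12)$ and $(1,\frac12)$ in $\mI$, and $(1,1)$ and $(\frac12,\frac12)$ in $\mIp$. All other values are 0.

Let $Z(x,x')$ be $A^\mI(x) \feq A^\mIp(x')$ for nodes of equal depth, and 0 otherwise. It preserves all atoms and is 1 on the roots. For a basic role $R$, only $p \le \frac12$ matters in the forth condition. Nodes of equal depth have equally many $R$-successors, these lie at a common depth, and $Z \ge \frac12$ between any nodes of equal depth. For $U$, every node on either side has a partner of degree 1. Thus, $Z$ is a fuzzy $\PhiF$-bisimulation, also in the sense of~\cite{FSS} by Remark~\ref{rem:def}.

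The concept $\exists r.A$ is $\frac12$ at the nodes of depth 1, and 0 elsewhere. The concept $\exists r.\triangle A$ is $\frac12$ at both nodes of depth 1 in $\mI$, but 0 at one of them in $\mIp$. So, $\mI$ is a model of the given TBox and ABox, while $\mIp$ is a model of neither.
\end{proof}

\section{Conclusions}\label{sec:conc}

We have extended the Hennessy-Milner theorems for fuzzy DLs under the G\"odel semantics from witnessed and modally saturated interpretations to closed ones, for all sets of features. Except for fuzzy bisimulations with the universal role, every interpretation has a closed extension, and the class of closed interpretations cannot be enlarged. In the exceptional case, we have shown that no choice of extensions can work.

Closedness refers to all realized profiles, and we do not claim that it can be tested effectively. Over general residuated lattices, we have treated only the basic modal language. It remains open for which features closed extensions exist under other semantics, such as the Product semantics.

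\appendix
\section{Proofs}

We restate and prove Lemmas~\ref{lem:forth} and~\ref{lem:truth}.

\medskip\noindent
\textbf{Lemma~\ref{lem:forth}.} {\em \TextForth}

\begin{proof}
We first show, by induction on $R$, that for every $q \ge 0$,
\begin{equation}\label{eq:path}
Z(x,x') \wedge R^\mI(x,y)>q \quad\text{implies}\quad Z(y,y') \wedge R^\mIp(x',y')>q \text{ for some } y'.
\end{equation}
\begin{itemize}
\item Case $R$ is basic or $U$: Apply the forth condition with $n=1$ and $p=Z(x,x') \wedge R^\mI(x,y)$.
\item Case $R=C?$: Here, $y=x$. Take $y'=x'$ and use preservation of $C$.
\item Case $R=S_1 \sqcup S_2$: Apply the induction hypothesis to an $S_i$ with $S_i^\mI(x,y)>q$.
\item Case $R=S_1 \circ S_2$ or $R=S^*$: There is a finite path of the appropriate form from $x$ to $y$ whose steps all have values above $q$. Apply the induction hypothesis to the steps in turn.
\end{itemize}

For the first inequality of the lemma, let $0<q<Z(x,x') \wedge (\Dm D)^\mI(x)$. There are distinct $y_1,\ldots,y_n$ with $R^\mI(x,y_j) \wedge D^\mI(y_j)>q$. Use~\eqref{eq:path} if $n=1$, and the forth condition otherwise. This gives distinct $y'_1,\ldots,y'_n$ with $R^\mIp(x',y'_i) \ge q$ and $\max_j Z(y_j,y'_i) \ge q$. As $Z$ preserves $D$, we get $D^\mIp(y'_i) \ge q$. Hence, $(\Dm D)^\mIp(x') \ge q$.

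For the second inequality, by residuation it is enough to prove that, for every $y$,
\[ Z(x,x') \wedge (\forall R.D)^\mIp(x') \wedge R^\mI(x,y) \le D^\mI(y). \]
Suppose that the left side exceeds $q \ge 0$, and take $y'$ from~\eqref{eq:path}. Then, $D^\mIp(y') \ge (\forall R.D)^\mIp(x') \wedge R^\mIp(x',y')>q$. Therefore, $D^\mI(y) \ge Z(y,y') \wedge D^\mIp(y')>q$.
\end{proof}

\medskip\noindent
\textbf{Lemma~\ref{lem:truth}.} {\em \TextTruth}

\begin{proof}
By definition, $Z_\mJ(v,y) \le (C^\mJ(v) \feq \tau_y(C))$. So, by transitivity,
\[ Z_\mJ(v,y) \le (C^\mJ(v) \feq C^\mIs(y)) \quad\text{iff}\quad Z_\mJ(v,y) \le (\tau_y(C) \feq C^\mIs(y)). \]
Taking the supremum over $\mJ$ and $v$ shows that the two formulations are equivalent for each $C$.

Distinct elements of $W$ have distinct coordinates almost everywhere, and non-strict inequalities between minima pass to ultralimits. Thus, for $y,z \in W$ and distinct $z_1,\ldots,z_n \in W$, whenever the concepts belong to $\mF$,
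\begin{align}
\min_i\, (R^\mU(y,z_i) \wedge \tau_{z_i}(D)) &\le \tau_y(\Dm D), \label{eq:u1}\\
\tau_y(\forall R.D) \wedge R^\mU(y,z) &\le \tau_z(D). \label{eq:u2}
\end{align}
Likewise, $\min_i R^\mU(y,z_i) \le \tau_y({\ge}n\,R)$. We proceed by induction on $C$.

\begin{itemize}
\item Case $C$ is a constant, a concept name or a nominal: We have $C^\mIs(y)=\tau_y(C)$.

\item Case $C=\exists r.\Self$: We have $C^\mIs(y)=\tau_y(C) \wedge \rho(y)$.

\item Case $C=({\ge}n\,R)$: Since $R^\mIs \le R^\mU$, we have $C^\mIs(y) \le \tau_y(C)$. For the other direction, let $0<p<\rho(y) \wedge \tau_y(C)$ and put
\[ G=\{w \in \Delta^\mIs \mid R^\mIs(y,w) \ge p\}. \]
It is enough to show that $|G| \ge n$. Suppose that $|G|<n$. Fix $p'$ with $p<p'<\tau_y(C)$. For almost all $k$, the element $y_k$ has $n$ distinct $R$-successors along edges of value above $p'$. So, there are $n$ distinct $z \in W$ with $R^\mU(y,z)>p$. One such $z$ is outside $G$, and~\eqref{eq:edge} forces $\rho(z)<p$.

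Each $w \in G$ has $\rho(w) \ge p$, so $e(\tau_z,\tau_w)<p$ by~\eqref{eq:rho}. Lemma~\ref{lem:sep}(1) gives $D_w \in \mF$ with $\tau_z(D_w)=1$ and $\tau_w(D_w)<p$. Let $D$ be the conjunction of these concepts, with $D=1$ if $G$ is empty. By~\eqref{eq:u1}, $\tau_y(\exists R.D)>p$.

Since $\rho(y)>p$, there are $\mJ$ and $v$ with $Z_\mJ(v,y)>p$. Then, $(\exists R.D)^\mJ(v)>p$, so $R^\mJ(v,v') \wedge D^\mJ(v')>p$ for some $v'$. By Lemma~\ref{lem:real}, $Z_\mJ$ satisfies the forth condition, which gives $w \in G$ with $Z_\mJ(v',w) \ge p$. The definition of $Z_\mJ$ now yields $\tau_w(D) \ge p$. This contradicts $\tau_w(D_w)<p$.

\item Case $C$ is formed by a connective: Use the second formulation and the congruence property of~\eqref{eq:cong}. For $\dot\neg$ and $\triangle$, recall that $Z_\mJ$ is crisp in the crisp case.
\end{itemize}

It remains to treat $\Dm D$ and $\forall R.D$, where $R$ may be complex in $\exists R.D$ and $\forall R.D$. The induction hypothesis applies to $D$ and to the concepts tested in $R$. We claim that, for all $y,z \in \Delta^\mIs$,
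\begin{equation}\label{eq:role}
\rho(y) \wedge R^\mIs(y,z) \le R^\mU(y,z) \wedge \rho(z).
\end{equation}
Use induction on $R$. For basic roles and $U$, the claim follows from~\eqref{eq:edge}. For a test $C'?$, only $y=z$ matters, and the claim follows from the hypothesis on $C'$ and $(C'?)^\mU(y,y)=\tau_y(C')$. Unions are immediate. For $S_1 \circ S_2$ and any $w \in \Delta^\mIs$, applying the hypothesis twice gives
\[ \rho(y) \wedge S_1^\mIs(y,w) \wedge S_2^\mIs(w,z) \le S_1^\mU(y,w) \wedge S_2^\mU(w,z) \wedge \rho(z) \le (S_1 \circ S_2)^\mU(y,z) \wedge \rho(z). \]
Now take the supremum over $w$. For $S^*$, make the same calculation along each finite path. This proves~\eqref{eq:role}.

\begin{itemize}
\item Case $C=\Dm D$: Let $z_1,\ldots,z_n \in \Delta^\mIs$ be distinct. By~\eqref{eq:role} and the hypothesis on $D$,
\[ \rho(y) \wedge R^\mIs(y,z_i) \wedge D^\mIs(z_i) \le R^\mU(y,z_i) \wedge \tau_{z_i}(D). \]
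With~\eqref{eq:u1}, this gives $\rho(y) \wedge C^\mIs(y) \le \tau_y(C)$. Conversely, Lemma~\ref{lem:forth} applies to each $Z_\mJ$, by Lemma~\ref{lem:real} and the induction hypothesis. It gives
\[ Z_\mJ(v,y) \wedge \tau_y(C)=Z_\mJ(v,y) \wedge C^\mJ(v) \le C^\mIs(y). \]
Taking the supremum over $\mJ$ and $v$, we obtain $\rho(y) \wedge \tau_y(C) \le C^\mIs(y)$.

\item Case $C=\forall R.D$: For $z \in \Delta^\mIs$, by~\eqref{eq:role}, \eqref{eq:u2} and the hypothesis on $D$,
\[ \rho(y) \wedge \tau_y(C) \wedge R^\mIs(y,z) \le \rho(z) \wedge \tau_z(D) \le D^\mIs(z). \]
By residuation, $\rho(y) \wedge \tau_y(C) \le C^\mIs(y)$. Conversely, Lemma~\ref{lem:forth} gives
\[ Z_\mJ(v,y) \wedge C^\mIs(y) \le Z_\mJ(v,y) \wedge C^\mJ(v) \le \tau_y(C). \]
Taking the supremum over $\mJ$ and $v$, we obtain $\rho(y) \wedge C^\mIs(y) \le \tau_y(C)$. \qedhere
\end{itemize}
\end{proof}

\end{document}
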